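\documentclass[11pt]{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[A short proof of sharp error estimates]{A short proof of sharp $L_p$-error estimates for sampling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kolomoitsev and Lomako proved that, up to a term controlled by the classical modulus of smoothness, the $L_p$-error of a stable sampling operator is equivalent to the deviation of the function from its Steklov average at the nodes. We give a short self-contained proof of this theorem for all $1\le p<\infty$ and all orders of smoothness. The function is compared with an iterate of the same Steklov average, and the upper and lower estimates both follow from a telescoping sum. No approximation by polynomials, no $K$-functional, and no tool beyond the inequalities of H\"older and Minkowski is needed. The constants are explicit, and the two estimates are obtained under separate stability assumptions.
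\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\T=[0,1)$ and $1\le p<\infty$. The space $L_p(\T)$ consists of the 1-periodic measurable functions that take a finite value at every point and satisfy
$$
\|f\|_p=\Big(\int_\T|f(x)|^p\,dx\Big)^{1/p}<\infty.
$$
Since point values matter, functions that differ on a null set are regarded as different. For $s\in\N$, the class $W_p^s(\T)$ consists of the 1-periodic functions with $f^{(s-1)}$ absolutely continuous and $\|f^{(s)}\|_p<\infty$. Given nodes $X_n=(x_{k,n})_{k=1}^n\subset\T$, we put
$$
\|f\|_{\ell_p(X_n)}=\Big(\frac1n\sum_{k=1}^n|f(x_{k,n})|^p\Big)^{1/p}.
$$
Let $\Delta_hf(x)=f(x+h)-f(x)$, let $\Delta_h^s$ be the $s$th power of $\Delta_h$, and let
$$
\omega_s(f,\delta)_p=\sup_{0<h\le\delta}\|\Delta_h^sf\|_p
$$
be the modulus of smoothness. As translations are continuous in $L_p$, the supremum may equally be taken over $0<h<\delta$.

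The modulus $\omega_s(f,1/n)_p$ does not see the values of $f$ at the nodes, so it cannot bound the error of a sampling operator $G_n$. The classical substitute is the averaged modulus of smoothness, see, e.g.,~\cite{SP}, \cite{H}, \cite{PrXu}. It gives direct estimates, but for functions of low smoothness these have no matching converse. Kolomoitsev and Lomako~\cite{KL} overcame this by measuring at the nodes the deviation of $f$ from a Steklov average $f_{\delta,r}$ with $\delta\asymp 1/n$. Their main result~\cite[Theorem~4.1]{KL} states that, under natural assumptions on $G_n$ and for $s\le 2r$,
\begin{equation}\label{i1}
\begin{split}
K_2\|f_{\delta,r}-f\|_{\ell_p(X_n)}-C_2\,\omega_s(f,1/n)_p&\le\|f-G_n(f)\|_p\\
&\le K_1\|f_{\delta,r}-f\|_{\ell_p(X_n)}+C_1\,\omega_s(f,1/n)_p,
\end{split}
\end{equation}
where $K_1$ and $K_2$ are the stability constants of $G_n$. The convergence criterion, the inverse theorem, and the results on the exact order of approximation in~\cite{KL} all rest on~\eqref{i1}.

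Estimates of this kind have since been established on $\R^d$~\cite{K25} and in Banach lattices~\cite{K26}. For related results on Kantorovich-type operators, weighted spaces, and the multivariate torus, see~\cite{K26b}, \cite{ACK}, \cite{K26c}. Costarelli and Lavella~\cite{CL} work with a different measure of smoothness, built on the higher-order Steklov functions of~\cite{SP}.

The difficulty in~\eqref{i1} is that $f_{\delta,r}$ has, in general, only one derivative, whereas the approximation assumption on $G_n$ concerns functions with $s$ derivatives. For $r=s=1$ this difficulty is absent, and a direct argument is given in~\cite[Proposition~4.1]{KL}. In the general case, the proofs in~\cite{KL}, \cite{K25}, and~\cite{K26} introduce a polynomial or band-limited function of (near) best approximation. They control it by Jackson's theorem and the Nikol'skii--Stechkin--Boas inequality, and~\cite{KL}, \cite{K26} also use a Marcinkiewicz--Zygmund type inequality.

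In this paper, we show that none of these results is needed. Write $Af=f_{\delta,r}$ and $u=f-Af$. Then, at every point,
\begin{equation}\label{i2}
f=u+(Au+\dots+A^{s-1}u)+A^sf.
\end{equation}
The function $u$ is small in $L_p$. The terms in parentheses are averages of $u$, and so they are small both in $L_p$ and at the nodes. The last term has $s$ derivatives, and its $s$th derivative is a combination of shifts of an $s$th difference of $f$. Applying $I-G_n$ to~\eqref{i2} gives both sides of~\eqref{i1}.

The use of iterates of an operator as smooth approximants is an old device, familiar in particular from the strong converse inequalities of Ditzian and Ivanov~\cite{DI}. Estimate~\eqref{st} below and the use of H\"older's inequality on disjoint intervals around the nodes are taken from~\cite{KL}, and we include their short proofs. Our contribution is the observation that the iterate $A^sf$ can replace the best approximant, together with the factorization~\eqref{fac} of $A$, which yields all the properties of $A^sf$ that are required.

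Section~2 introduces the operators and the averages. Section~3 contains the only lemma. In Subsection~4.1 we prove~\eqref{i1}, and in Subsection~4.2 we recover its refinement for an arbitrary step $\delta$. Section~5 gives an example and compares the argument with the earlier ones.

\section{Main definitions and preliminary results}

Let $0\le x_{1,n}<\dots<x_{n,n}<1$ and $x_{n+1,n}=1+x_{1,n}$. We assume that, for some $\gamma\in(0,1]$,
\begin{equation}\label{g}
d_n:=\min_{1\le k\le n}(x_{k+1,n}-x_{k,n})\ge\frac\gamma n,\quad n\in\N.
\end{equation}
Note that $d_n\le1/n$. With fixed functions $\varphi_{k,n}\in L_p(\T)$, we set
$$
G_n(f)(x)=\sum_{k=1}^nf(x_{k,n})\varphi_{k,n}(x).
$$
The assumptions on $G_n$ are those of~\cite{KL}:
\begin{align}
\|G_n(f)\|_p&\le K_1\|f\|_{\ell_p(X_n)},&&f\in L_p(\T),\label{c1}\\
K_2\|f\|_{\ell_p(X_n)}&\le\|G_n(f)\|_p,&&f\in L_p(\T),\label{c2}\\
\|f-G_n(f)\|_p&\le K_3n^{-s}\|f^{(s)}\|_p,&&f\in W_p^s(\T),\label{c3}
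\end{align}
where $s\in\N$ is fixed and $K_1,K_2,K_3>0$ do not depend on $f$ and $n$. For $1<p<\infty$, trigonometric and spline interpolation at equally spaced nodes are the standard examples, see~\cite[Section~2]{KL}.

For $\delta>0$ and $r\in\N$, the Steklov averages are defined at every $x$ by
$$
f_\delta(x)=\frac1\delta\int_{-\delta/2}^{\delta/2}f(x+t)\,dt
$$
and
$$
f_{\delta,r}(x)=(-1)^{r+1}\binom{2r}{r}^{-1}\frac2\delta\int_{-\delta/2}^{\delta/2}\sum_{\nu=0}^{r-1}(-1)^\nu\binom{2r}{\nu}f\Big(x+\frac{r-\nu}rt\Big)dt.
$$
We write $A_\delta f=f_{\delta,r}$ and put
$$
\lambda=4^r\binom{2r}{r}^{-1}\ge1.
$$
With $j=r-\nu$, a change of variable gives the form of $A_\delta$ used in~\cite{K25}:
\begin{equation}\label{sum}
A_\delta f=\sum_{j=1}^ra_jf_{j\delta/r},\qquad a_j=2(-1)^{j+1}\binom{2r}{r-j}\binom{2r}{r}^{-1},\qquad\sum_{j=1}^r|a_j|\le\lambda.
\end{equation}

Next, $\Delta_{t/r}^{2r}f(x-t)=\sum_{\nu=0}^{2r}(-1)^\nu\binom{2r}{\nu}f(x+\frac{r-\nu}{r}t)$. Integrating in $t$ and pairing the terms with indices $\nu$ and $2r-\nu$, we get
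$$
A_\delta f(x)-f(x)=(-1)^{r+1}\binom{2r}{r}^{-1}\frac2\delta\int_0^{\delta/2}\Delta_{t/r}^{2r}f(x-t)\,dt.
$$
If $s\le2r$, then $\|\Delta_h^{2r}f\|_p\le2^{2r-s}\|\Delta_h^sf\|_p$, and Minkowski's inequality yields
\begin{equation}\label{st}
\|f-A_\delta f\|_p\le\lambda\,\omega_s(f,\delta)_p.
\end{equation}

\section{Auxiliary results}

All that we need to know about $A_\delta$, besides~\eqref{st}, is collected in the following lemma.

\begin{lemma}\label{le}
Let $f\in L_p(\T)$, $1\le p<\infty$, $r,s\in\N$, $\delta>0$, and $h=\delta/r$. Then
\begin{enumerate}
\item[$(i)$] $\|A_\delta f\|_p\le\lambda\|f\|_p$;
\item[$(ii)$] $\|A_\delta f\|_{\ell_p(X_n)}\le\lambda(nh)^{-1/p}\|f\|_p$, provided $h\le d_n$;
\item[$(iii)$] $A_\delta^sf\in W_p^s(\T)$ and $\|(A_\delta^sf)^{(s)}\|_p\le\lambda^sh^{-s}\|\Delta_h^sf\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{sum}, cut the averaging interval of length $jh$ into $j$ intervals of length $h$. This gives
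\begin{equation}\label{fac}
A_\delta f(x)=\frac1h\int_x^{x+h}Mf(t)\,dt,\qquad Mf(t):=\sum_{j=1}^r\frac{a_j}j\sum_{i=0}^{j-1}f\Big(t+ih-\frac{jh}2\Big).
\end{equation}
The operator $M$ is a linear combination of shifts, and $\|Mf\|_p\le\lambda\|f\|_p$. By H\"older's inequality,
$$
|A_\delta f(x)|^p\le\frac1h\int_x^{x+h}|Mf(t)|^p\,dt.
$$
Integrating over $x\in\T$, we obtain $(i)$. Summing over $x\in X_n$, we obtain $(ii)$, because the intervals $[x_{k,n},x_{k,n}+h)$ are disjoint and lie in one period.

By~\eqref{fac}, the function $A_\delta f$ is absolutely continuous and $(A_\delta f)'=h^{-1}M\Delta_hf$ almost everywhere. Since $A_\delta$, $M$, and $\Delta_h$ commute, induction on $s$ shows that $A_\delta^sf\in W_p^s(\T)$ and $(A_\delta^sf)^{(s)}=h^{-s}M^s\Delta_h^sf$. This proves~$(iii)$.
\end{proof}

\section{Main results}

\subsection{Direct and inverse inequalities}

The following statement contains Theorem~4.1 of~\cite{KL}, where the lower estimate is formulated under all three conditions \eqref{c1}--\eqref{c3}.

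\begin{theorem}\label{th}
Let $f\in L_p(\T)$, $1\le p<\infty$, and $r,s,n\in\N$ with $s\le2r$. Assume~\eqref{g} and~\eqref{c3}. If~\eqref{c1} holds, then
\begin{equation}\label{up}
\|f-G_n(f)\|_p\le K_1\|f_{\gamma/n,\,r}-f\|_{\ell_p(X_n)}+C_1\,\omega_s(f,1/n)_p.
\end{equation}
If~\eqref{c2} holds, then
\begin{equation}\label{low}
K_2\|f_{\gamma/n,\,r}-f\|_{\ell_p(X_n)}-C_2\,\omega_s(f,1/n)_p\le\|f-G_n(f)\|_p.
\end{equation}
Here one can take
$$
C_i=\lambda^s\big(s+K_3(r/\gamma)^s+sK_i(r/\gamma)^{1/p}\big),\quad i=1,2.
$$
\end{theorem}

\begin{proof}
Put $A=A_{\gamma/n}$, $g=A^sf$, $u=f-Af$, and $\omega=\omega_s(f,1/n)_p$. At every point,
$$
f-g=\sum_{j=0}^{s-1}A^ju,\qquad Af-g=\sum_{j=1}^{s-1}A^ju,
$$
the second sum being empty for $s=1$. By~\eqref{st}, we have $\|u\|_p\le\lambda\omega$. We apply Lemma~\ref{le} with $h=\gamma/(rn)\le d_n$, using $(i)$ for the first sum, $(ii)$ and $(i)$ for the second sum, and $(iii)$ for $g$. This gives $g\in W_p^s(\T)$ and
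\begin{equation}\label{three}
\begin{split}
\|f-g\|_p&\le s\lambda^s\omega,\\
\|Af-g\|_{\ell_p(X_n)}&\le s\lambda^s(r/\gamma)^{1/p}\omega,\\
n^{-s}\|g^{(s)}\|_p&\le\lambda^s(r/\gamma)^s\omega.
\end{split}
\end{equation}
Since $f-G_n(f)+G_n(f-g)=(f-g)+(g-G_n(g))$, the triangle inequality and~\eqref{c3} yield
\begin{equation}\label{t1}
\Big|\,\|f-G_n(f)\|_p-\|G_n(f-g)\|_p\Big|\le\|f-g\|_p+K_3n^{-s}\|g^{(s)}\|_p.
\end{equation}
Likewise,
\begin{equation}\label{t2}
\Big|\,\|f-g\|_{\ell_p(X_n)}-\|f-Af\|_{\ell_p(X_n)}\Big|\le\|Af-g\|_{\ell_p(X_n)}.
\end{equation}
The right-hand sides of~\eqref{t1} and~\eqref{t2} are estimated in~\eqref{three}. Hence, \eqref{c1} applied to $f-g$ gives~\eqref{up}, and~\eqref{c2} applied to $f-g$ gives~\eqref{low}.
\end{proof}

\subsection{Additional results and remarks}

It is noted in~\cite[Remark~4.2]{KL} that $\gamma/n$ may be replaced by any step $\delta\le d_n$ at the cost of the factor $(n\delta)^{-1/p}$. This refinement is not part of Theorem~\ref{th}, but it follows in the same way if we iterate an average with a larger step.

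\begin{proposition}\label{pr}
Let $0<\delta\le d_n$. Theorem~\ref{th} remains true with $f_{\delta,r}$ in place of $f_{\gamma/n,\,r}$ and with $C_i'(n\delta)^{-1/p}$ in place of $C_i$, where
$$
C_i'=\lambda^s\big(s+(2r)^sK_3+(s+1)r\lambda K_i\big),\quad i=1,2.
$$
\end{proposition}

\begin{proof}
Choose $m\in\N$ with $1/(2n)\le m\delta\le1/n$. Put $A=A_\delta$, $B=A_{m\delta}$, $g=B^sf$, and $\omega=\omega_s(f,1/n)_p$. The first and third estimates in~\eqref{three} did not use the nodes, and the same argument now gives
$$
\|f-g\|_p\le s\lambda^s\omega,\qquad n^{-s}\|g^{(s)}\|_p\le\lambda^s(2r)^s\omega.
$$
The averaging intervals of $B$ can also be cut into intervals of length $h=\delta/r$. Thus $B$ has a representation of the form~\eqref{fac} with this $h$ and another combination of shifts of norm at most $\lambda$. Consequently, Lemma~\ref{le}$(ii)$ holds for $B$ with the same constant as for $A$. Since $A$ and $B$ commute,
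$$
Af-g=A(f-g)-B^s(f-Af)
$$
at every point. Together with~\eqref{st}, this implies
\begin{equation*}
\begin{split}
\|Af-g\|_{\ell_p(X_n)}&\le\lambda\Big(\frac r{n\delta}\Big)^{1/p}\big(\|f-g\|_p+\lambda^{s-1}\|f-Af\|_p\big)\\
&\le(s+1)r\lambda^{s+1}(n\delta)^{-1/p}\omega.
\end{split}
\end{equation*}
We conclude by~\eqref{t1} and~\eqref{t2}, as before, using $n\delta\le1$.
\end{proof}

\begin{remark}
\normalfont We use~\eqref{c3} on $W_p^s(\T)$, exactly as it is assumed in~\cite{KL}. The theorems in~\cite{K25} and~\cite{K26} concern more general spaces and require this condition only for band-limited functions or trigonometric polynomials. We do not claim to reprove those extensions.
\end{remark}

\section{An example and comparison of proofs}

The basic case of the theorem shows the whole argument with almost no notation.

\begin{example}
\normalfont Let $r=1$, $s=2$, $X_n=(k/n)_{k=0}^{n-1}$, $\delta=1/n$, and $\omega=\omega_2(f,\delta)_p$. Then $g=(f_\delta)_\delta$, and~\eqref{i2} becomes
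$$
f=u+u_\delta+g,\qquad u(x)=-\frac1\delta\int_0^{\delta/2}\Delta_t^2f(x-t)\,dt,\qquad g''(x)=\delta^{-2}\Delta_\delta^2f(x-\delta).
$$
Each of $\|u\|_p$, $\|u_\delta\|_p$, and $\|u_\delta\|_{\ell_p(X_n)}$ is at most $\omega/2$, and $n^{-2}\|g''\|_p\le\omega$. By~\eqref{t1} and~\eqref{t2}, inequalities~\eqref{up} and~\eqref{low} hold with $C_i=1+K_3+K_i/2$.
\end{example}

In view of~\eqref{t1} and~\eqref{t2}, the task is to find a smooth function $g$ that is close to $f$ in $L_p$ and close to $A_\delta f$ at the nodes. For the upper estimate in~\cite{KL}, it is the polynomial $T_n$ of best approximation. The three bounds that correspond to~\eqref{three} then come from Jackson's theorem, a Marcinkiewicz--Zygmund type inequality, and the Nikol'skii--Stechkin--Boas inequality. The shortest earlier argument known to us is that of~\cite[Theorem~4.1]{K25}, see also~\cite[Theorem~3.1 and Remark~3.1]{K26b}. It uses the average of the approximant instead, which avoids the second of these results but not the other two.

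One could also start from the equivalence of $\omega_s(f,\delta)_p$ and the Peetre $K$-functional, see~\cite[Ch.~6]{DL}. That equivalence is itself proved by constructing and estimating another Steklov function, of order $s$. The choice $g=A_\delta^sf$ makes such a second construction unnecessary: all three bounds in~\eqref{three} follow from~\eqref{st} and the single formula~\eqref{fac}.

\end{document}
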